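\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Kbar}{{\overline K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\title{Conic bundles and $R$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hassett, Kresch, and Tschinkel on the
failure of stable rationality for conic bundles over rational surfaces.
\end{abstract}

\maketitle

\section{Introduction}
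\label{sec.intro}
Throughout, $k$ is an algebraically closed field of characteristic not equal
to $2$. A variety is \emph{stably rational} when its product with some
projective space is rational. The specialization method of Voisin
\cite{voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP} disproves this
property for very general members of a family by means of an obstruction on
one special member. For conic bundles, it led to the following result.

\begin{theo}[Hassett--Kresch--Tschinkel \cite{HKT}]
\label{thm.main}
Suppose that $k$ is uncountable. Let $S$ be a smooth projective rational
surface over $k$, and $\cL$ a linear system on $S$ with smooth irreducible
general member. Consider the space of \'etale double covers $D'\to D$ of
reduced nodal curves $D\in\cL$, and let $\cM$ be one of its irreducible
components. Suppose that at some point of $\cM$ the curve is reducible, its
irreducible components are smooth, and the cover is nontrivial over each of
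them. Then a very general point of $\cM$ defines a conic bundle over $S$ that
is not stably rational.
\end{theo}

Most of the proof in \cite{HKT} goes into realizing a family of covers by a
flat family of conic bundles with nodal special member. This is done with root
stacks, gerbes, elementary transformations, and deformation theory. B\"ohning
and von Bothmer \cite{BB} avoid these tools in the special case of complex
hypersurfaces of bidegree $(2,n)$ in $\PP^2\times\PP^2$.

The specialization step has since been made much more flexible by Schreieder
\cite{Sch1,Sch2,Sch3}; see \cite[Thm.~2.1]{BBPZ} for a current formulation.
His criterion allows very singular, even reducible, special fibers. It rests
on specialization of Chow groups, on resolutions or Gabber's alterations, and
on a vanishing theorem for unramified classes. Colliot-Th\'el\`ene
\cite[\S 4]{CT} gives a variant that specializes $R$-equivalence instead of
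rational equivalence, for an integral special fiber in characteristic $0$
equipped with a resolution. He proposes its application to conic bundles of
Artin--Mumford type as an exercise \cite[App.~A]{CT}.

Our proof replaces both the construction of the family and the specialization
criterion, using two observations.
\begin{itemize}
\item[(i)] The Artin--Mumford Brauer class, \emph{extended by zero} away from
the generic point of $S$, is an invariant of $R$-equivalence on every
$S$-scheme with the right generic fiber (Proposition~\ref{prop.invariant}).
The scheme may be singular, reducible, or nonreduced.
\item[(ii)] It is therefore enough to degenerate the generic conic, and then
take its closure. This amounts to reducing a quaternion symbol modulo $t$
(Proposition~\ref{prop.reduction}).
\end{itemize}
No stacks, deformation of sheaves, or Chow groups appear, and no threefold is
resolved or altered. The argument is the same in all characteristics other
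than $2$. Its inputs are the classical facts listed in
Section~\ref{sec.background} and elimination of indeterminacy on a regular
surface.

Several ideas are borrowed. The Brauer class, and the device of representing
it in two ways, come from Artin--Mumford \cite{AM} and
Colliot-Th\'el\`ene--Ojanguren \cite{CTO}. That such classes vanish over
proper subvarieties of the base, and that this makes singularities harmless,
is Schreieder's insight. Our local computation resembles those in
\cite[\S 3]{CT}, and the use of $R$-equivalence follows \cite{CTP,CT}. The
contribution here is the shortcut provided by (i) and (ii).

\section{Background}
\label{sec.background}
All rings, fields, and schemes are over $k$.

\subsection{Brauer group}
\label{ss.brauer}
For a field $F$ and $a,b\in F^\times$, let $(a,b)\in\Br(F)[2]$ be the class of
the quaternion algebra. This class determines its \emph{conic}
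\[ x^2=ay^2+bz^2 \]
up to isomorphism. A discrete valuation $v$ of $F$, trivial on $k$ and with
residue field $\kappa$, has a residue homomorphism
$\partial_v\colon\Br(F)[2]\to\kappa^\times/\kappa^{\times2}$. It can be
computed after completion and, as $-1$ is a square, satisfies
\begin{equation}
\label{eqn.residue}
\partial_v(a,b)=\overline{a^{v(b)}b^{-v(a)}}.
\end{equation}
We use the following standard results. For the first two see \cite{AG} or
\cite[Ch.~3]{CTS}, and for the others \cite[Ch.~1, 5, 6]{GS}.
\begin{itemize}
\item[(B1)] (Auslander--Goldman) For a regular local ring $A$ of dimension at
most $2$ with fraction field $F$, the map $\Br(A)\to\Br(F)$ is injective. A
$2$-torsion class lies in its image if and only if its residues at all height
one primes of $A$ are trivial.
\item[(B2)] (Azumaya) For a complete discrete valuation ring $V$ with residue
field $\kappa$, the map $\Br(V)\to\Br(\kappa)$ is an isomorphism.
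\item[(B3)] (Tsen) A field of transcendence degree at most $1$ over $k$ has
trivial Brauer group.
\item[(B4)] (Faddeev) A class in $\Br(F(T))[2]$ with trivial residue at every
closed point of $\PP^1_F$ comes from $\Br(F)$.
\item[(B5)] (Witt) Let $C$ be the conic of $(a,b)\in\Br(F)$. Then $(a,b)$
vanishes over every extension of $F$ over which $C$ has a point, and the
kernel of $\Br(F)\to\Br(F(C))$ is $\{0,(a,b)\}$.
\end{itemize}

\subsection{Ramification}
\label{ss.ramification}
Let $Z$ be a regular integral Noetherian scheme, $D\subset Z$ a reduced
effective divisor, and $D'\to D$ an \'etale double cover. A $2$-torsion Brauer
class of the function field of $Z$ \emph{has ramification} $D'\to D$ if its
residue at each generic point of $D$ is the class of the cover, and its
residues at all other points of codimension $1$ are trivial.

\begin{lemm}
\label{lem.local}
Let $\alpha$ have ramification $D'\to D$. Let $z\in Z$ be a point of
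codimension at most $2$, and $f\in\cO_{Z,z}$ a local equation of $D$. Then
\[ \alpha=(u,f)+\alpha',\qquad u\in\cO_{Z,z}^\times,\quad
\alpha'\in\Br(\cO_{Z,z}), \]
where $u=1$ if $z\notin D$, and the cover is given near $z$ by adjoining
$\sqrt u$ if $z\in D$.
\end{lemm}

\begin{proof}
If $z\in D$, then by Kummer theory the cover of the local ring $\cO_{D,z}$ is
obtained by adjoining the square root of a unit, which we lift to $u$.
Otherwise put $u=1$. Since $D$ is reduced, \eqref{eqn.residue} shows that
$\alpha$ and $(u,f)$ have the same residue at each height one prime of
$\cO_{Z,z}$. Now apply (B1).
\end{proof}

\subsection{Conic bundles}
\label{ss.conic}
Let $S$ be a smooth projective rational surface over an algebraically closed
field $\Omega$ of characteristic not $2$. The exact sequence of Artin and
Mumford \cite[Thm.~1]{AM} has the following consequence.
\begin{itemize}
\item[(B6)] Every \'etale double cover of a reduced curve on $S$ is the
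ramification of exactly one class in $\Br(\Omega(S))[2]$.
\end{itemize}
As $\Omega(S)$ is a $C_2$-field, this class has the form $(a,b)$
\cite[\S 5.7]{sarkisov}. The \emph{conic bundle defined by the cover} is, up
to birational equivalence, the variety over $S$ whose generic fiber is the
conic of $(a,b)$. By \eqref{eqn.residue} and the uniqueness in (B6), its
formation commutes with extension of the algebraically closed field $\Omega$.

\section{$R$-equivalence in families}
\label{sec.families}
Let $Y$ be a scheme over a field and $F$ an extension of that field. Two
points of $Y(F)$ are \emph{linked} if they are the images of $F$-points under
one $F$-morphism $\PP^1_F\to Y_F$. The equivalence relation this generates is
\emph{$R$-equivalence}. The next two lemmas are well known; for the second,
see \cite{kollar} and \cite[Prop.~3.1]{madore}.

\begin{lemm}
\label{lem.line}
Let $X$ be a projective variety over an infinite field $K$, stably rational
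over $K$, and let $L=K(X)$. Then the point $P\in X(L)$ given by the generic
point is linked to a point of $X(K)$.
\end{lemm}

\begin{proof}
Identify a dense open $U\subset X\times\A^n$ with an open subset of $\A^N_K$.
As $K$ is infinite, $U$ has a $K$-point. Likewise $P$ lifts to $U(L)$, since
the fiber of $U$ over $P$ is a nonempty open subset of $\A^n_L$. Join these
two points by a line in $\A^N_L$ and apply the projection $U\to X$. The
resulting rational map $\PP^1_L\dashrightarrow X_L$ is a morphism, as $X$ is
projective.
\end{proof}

\begin{lemm}
\label{lem.chain}
Let $\cO$ be a discrete valuation ring with fraction field $L$ and residue
field $F$, and $\cX$ a projective $\cO$-scheme. The reduction map
$\cX(L)=\cX(\cO)\to\cX(F)$ takes linked points to $R$-equivalent points.
\end{lemm}

\begin{proof}
A morphism $\PP^1_L\to\cX_L$ extends to a morphism $W\to\cX$, where $W$ is
obtained from $\PP^1_\cO$ by finitely many blow-ups at closed points of the
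special fiber \cite[Thm.~9.2.7]{liu}. Since $W(L)=W(\cO)$, it suffices to show
that all points of $W(F)$ are $R$-equivalent. This holds for $\PP^1_\cO$. It
is preserved by each blow-up $W_2\to W_1$, because every nonconstant morphism
$\PP^1_F\to W_1$ lifts to $W_2$, and the fiber of $W_2$ over an $F$-point of
$W_1$ is $\Spec(F)$ or $\PP^1_F$.
\end{proof}

\section{Construction}
\label{sec.constr}
Fix a smooth projective rational surface $S$ over $k$, with generic point
$\eta$. Fix also an \'etale double cover $D'\to D$ of a reduced curve on $S$,
satisfying:
\begin{itemize}
\item[($*$)] $D=D_1\cup D_2$ for curves $D_1$, $D_2$ without common component,
and the cover is nontrivial over some generic point of each $D_i$.
\end{itemize}

\subsection{Construction I: Extension by zero}
\label{ss.constrI}
By (B6), the restriction of the cover to $D_i$ is the ramification of a class
$\beta_i\in\Br(k(S))[2]$. The sum $\beta_1+\beta_2$ has ramification
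$D'\to D$; let $C$ be its conic. By ($*$) both $\beta_i$ are nonzero, so
$\beta_1\notin\{0,\beta_1+\beta_2\}$. Hence (B5) gives
\begin{equation}
\label{eqn.nonzero}
\beta_1\ne0\quad\text{in }\Br\big(k(S)(C)\big).
\end{equation}

\begin{lemm}
\label{lem.vanishing}
Let $V$ be a complete discrete valuation ring with fraction field $E$. Let
$\Spec(V)\to S$ send the generic point to $\eta$ and the closed point to a
point $s\ne\eta$. Then at least one of $\beta_1$, $\beta_2$ vanishes in
$\Br(E)$.
\end{lemm}

\begin{proof}
Since $D_1\cap D_2$ is finite, we may assume by symmetry that $s$ is a closed
point or that $s\notin D_1$. Write $\beta_1=(u,f)+\beta'$ at $s$, as in
Lemma~\ref{lem.local}. In the first case $k(s)=k$, and in the second $u=1$. So
the value of $u$ in $k(s)$ is a square. By Hensel's lemma $u$ is a square in
$V$, and $(u,f)$ vanishes over $E$.

The class $\beta'\in\Br(\cO_{S,s})$ vanishes over $k(s)$ by (B3). It thus
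vanishes over the residue field of $V$, and over $V$ by (B2).
\end{proof}

Let $\pi\colon Y\to S$ be any morphism of $k$-schemes whose fiber over $\eta$
is $C$. For a field $F\supset k$ and $y\in Y(F)$, define
$\varepsilon(y)\in\Br(F)$ by
\[
\varepsilon(y):=
\begin{cases}
(\pi\circ y)^*\beta_1&\text{if $y$ lies over $\eta$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{prop}
\label{prop.invariant}
The function $\varepsilon\colon Y(F)\to\Br(F)$ is constant on $R$-equivalence
classes.
\end{prop}

\begin{proof}
Let $\varphi\colon\PP^1_F\to Y$ be a $k$-morphism and $\psi=\pi\circ\varphi$.
We must show that $\varepsilon\circ\varphi$ is constant on $\PP^1(F)$. If
$\psi$ does not send the generic point to $\eta$, then it sends no point to
$\eta$, and $\varepsilon\circ\varphi=0$. Otherwise $\varphi$ gives an
$F(T)$-point of $C$, so that by (B5)
\[ \theta:=\psi^*\beta_1=\psi^*\beta_2\quad\text{in }\Br(F(T))[2]. \]
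Let $c\in\PP^1_F$ be a closed point, with local ring $\cO_c$.

If $\psi(c)=\eta$, then $k(S)\subset\cO_c$. So $\theta$ lies in $\Br(\cO_c)$,
and its value at $c$ is the pullback of $\beta_1$.

If $\psi(c)\ne\eta$, then Lemma~\ref{lem.vanishing} shows that $\theta$
vanishes over the fraction field of $\widehat\cO_c$. Its residue at $c$ is
therefore trivial, and $\theta\in\Br(\cO_c)$. By the injectivity in (B1), its
image in $\Br(\widehat\cO_c)$ is zero. So its value at $c$ is zero.

Thus all residues of $\theta$ are trivial, and its value at each
$c\in\PP^1(F)$ is $\varepsilon(\varphi(c))$. By (B4), $\theta$ comes from
$\Br(F)$, so these values coincide.
\end{proof}

\subsection{Construction II: Reduction of the conic}
\label{ss.constrII}
Put
\[ \Delta:=\Spec(k[[t]]),\qquad K:=k((t)),\qquad\cS:=S\times\Delta, \]
and identify $S$ with the special fiber of $\cS$. The ring $A:=\cO_{\cS,\eta}$
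is a discrete valuation ring with uniformizer $t$, fraction field $K(S)$, and
residue field $k(S)$. Let $\cD\subset\cS$ be an effective divisor, flat over
$\Delta$ with geometrically reduced fibers, and let $\cD'\to\cD$ be an \'etale
double cover with special fiber $D'\to D$.

\begin{prop}
\label{prop.reduction}
Let $a,b\in A^\times$ have reductions $\bar a,\bar b\in k(S)^\times$. If
$(a,b)$ has ramification $\cD'_K\to\cD_K$ on $S_K$, then $(\bar a,\bar b)$ has
ramification $D'\to D$ on $S$. In particular, the conic of $(\bar a,\bar b)$
is $C$.
\end{prop}

\begin{proof}
The only prime divisor of $\cS$ not meeting $S_K$ is $S$, along which $a$ and
$b$ are units. So $(a,b)$ has ramification $\cD'\to\cD$ on $\cS$. Let $z$ be
the generic point of a curve in $S$. It has codimension $2$ in $\cS$, and
Lemma~\ref{lem.local} gives
\[ (a,b)=(u,f)+\alpha',\qquad\alpha'\in\Br(\cO_{\cS,z}). \]
Here $f\in A^\times$, as $\cD$ does not contain $S$. So all three terms come
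from $\Br(A)$, where the equality holds by (B1). Reducing modulo $t$, we find
that $(\bar a,\bar b)-(\bar u,\bar f)$ lies in $\Br(\cO_{S,z})$.

Now $\bar f$ is a local equation of the reduced curve $D$. By
\eqref{eqn.residue}, the residue of $(\bar a,\bar b)$ at $z$ is trivial if
$z\notin D$. If $z\in D$ it is the class of $\bar u$, that is, of $D'\to D$.
The last assertion follows from (B6).
\end{proof}

\section{Proof of the main theorem}
\label{sec.proof}
We first treat a family over $\Delta$.

\begin{theo}
\label{thm.arc}
Let $\cD'\to\cD$ be as in Section~\ref{ss.constrII}, with special fiber
satisfying $(*)$. Then the conic bundle over $S_\Kbar$ defined by
$\cD'_\Kbar\to\cD_\Kbar$ is not stably rational.
\end{theo}

\begin{proof}
Suppose that it is, and write its Brauer class as $(a,b)$ with
$a,b\in\Kbar(S)^\times$. A finite extension of $K$ is again a field of Laurent
series over $k$, and the corresponding base change does not alter $D'\to D$.
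After such an extension we may assume:
\begin{itemize}
\item[(i)] $a,b\in K(S)$, and the function field $L$ of the conic of $(a,b)$
is stably rational over $K$;
\item[(ii)] $(a,b)$ has ramification $\cD'_K\to\cD_K$ on $S_K$;
\item[(iii)] $a,b\in A^\times$.
\end{itemize}
Indeed, (i) involves finitely many elements of $\Kbar$. So does (ii): by
\eqref{eqn.residue}, it holds once the components of $\cD_\Kbar$,
$\mathrm{div}(a)$, and $\mathrm{div}(b)$ are defined over $K$, along with one
square root in the function field of each. For (iii), adjoin $\sqrt t$ and
multiply $a$ and $b$ by even powers of the new uniformizer.

Let $\cC\subset\PP^2_A$ be the smooth conic $x^2=ay^2+bz^2$, and let
\[ \cX\subset\cS\times\PP^2 \]
be its closure. Then $\cX$ is projective over $\Delta$, and
$\cX\times_\cS\Spec(A)=\cC$. The generic fiber $X$ of $\cX\to\Delta$ is a
variety with function field $L$. The special fiber $Y$ maps to $S$, and its
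fiber over $\eta$ is $C$ by Proposition~\ref{prop.reduction}. So $\varepsilon$
is defined on $Y$.

By Lemma~\ref{lem.line}, the generic point $P\in X(L)$ is linked to a point
$Q\in X(K)$. Let $\cO$ be the local ring of $\cC$ at the generic point of $C$.
It is a discrete valuation ring dominating $k[[t]]$, with fraction field $L$
and residue field $F:=k(S)(C)$. We apply Lemma~\ref{lem.chain} to
$\cX\times_\Delta\Spec(\cO)$.

The point $P$ extends to the canonical morphism $\Spec(\cO)\to\cX$, so its
reduction $\bar P\in Y(F)$ is the generic point of $C$. By
\eqref{eqn.nonzero}, $\varepsilon(\bar P)\ne0$. The point $Q$ extends to a
section of $\cX\to\Delta$, so its reduction $\bar Q$ comes from $Y(k)$ and
lies over a closed point of $S$. Thus $\varepsilon(\bar Q)=0$. But $\bar P$
and $\bar Q$ are $R$-equivalent by Lemma~\ref{lem.chain}, contradicting
Proposition~\ref{prop.invariant}.
\end{proof}

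\begin{proof}[Proof of Theorem~\ref{thm.main}]
What remains is the usual comparison of very general and geometric generic
fibers; cf.\ \cite[Lem.~2.1]{vial}. The given point of $\cM$ satisfies ($*$),
with $D_1$ one component and $D_2$ the union of the others, since a nontrivial
\'etale cover of a smooth irreducible curve is nontrivial over the generic
point.

\'Etale locally, $\cM$ carries a tautological family of covers. So there are
an irreducible affine variety $B$, a quasi-finite dominant morphism $B\to\cM$
induced by a family of covers over $B$, and a point $p_0\in B(k)$ above the
given one. Choose a countable algebraically closed field $k_0\subset k$ over
which $S$, $B$, and the family are defined, and let $B_0$ be the model of $B$
over $k_0$. Outside countably many proper closed subsets, every $p\in B(k)$
lies over the generic point of $B_0$. A very general point of $\cM$ is the
image of such a point $p$.

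Choose a morphism from a smooth connected curve to $B$ whose image contains
$p_0$ and $p$ \cite[\S 6]{mumford}. Completing the curve at a point above
$p_0$ gives a morphism $\Delta\to B$, and Theorem~\ref{thm.arc} applies to the
pullback of the family. The image in $B$ of the generic point of $\Delta$
specializes to $p$, so it also lies over the generic point of $B_0$. Hence the
conic bundle over $\Kbar$ and the conic bundle defined by $p$ both arise, by
extension of scalars, from one conic bundle over an algebraic closure of
$k_0(B_0)$.

Stable rationality is unaffected by extension of an algebraically closed
ground field, as one sees by spreading out and specializing a birational map.
The conic bundle over $\Kbar$ is not stably rational, so neither is the one
defined by $p$.
\end{proof}

\end{document}
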